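# ad-nilpotent $\mathfrak b$-ideals and nonzero chains of quiver representations: a bijection in types $A$, $D$, $E$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the poset of positive roots, whose upper sets are the ad-nilpotent ideals of a Borel subalgebra, with the representations of a Dynkin quiver. For every orientation of a diagram of type $A$, $D$ or $E$, we construct a bijection between multichains of positive roots and representations whose indecomposable summands can be joined by maps with nonzero composite. The bijection preserves the number of terms and their sum, restricts to every ad-nilpotent ideal, and is computed by a short algorithm. It gives a hook formula for the number of nonzero paths of maximal length in the Auslander–Reiten quiver, and it extends to a piecewise-linear homeomorphism of simplicial complexes. The proofs do not use the classification.

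## §1 Introduction

Fix a complex simple Lie algebra $\mathfrak g$ of type $A$, $D$ or $E$, with rank $n$ and Coxeter number $h$, and a Borel subalgebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$. Write $\Delta^+$ for the positive roots and $\alpha_1,\dots,\alpha_n$ for the simple ones, and put $\alpha\le\beta$ when $\beta-\alpha$ is a sum of simple roots. The ad-nilpotent ideals $\mathfrak i$ of $\mathfrak b$ correspond to the upper sets $\Phi_{\mathfrak i}$ of this poset. Andrews, Krattenthaler, Orsina and Papi [1] enumerated them in type $A$ by class of nilpotence. The largest class, $h-1$, is that of $\mathfrak n$, and the maximal chains of $\Delta^+$ record the nonzero iterated brackets of $h-1$ Chevalley generators.

The positive roots also index the indecomposable representations $M_\alpha$ of any orientation $Q$ of the Dynkin diagram. The relations $\alpha\le\beta$ and $\operatorname{Hom}(M_\alpha,M_\beta)\ne0$ are quite different. For $Q=(1\leftarrow2\leftarrow3)$ there is a nonzero map $M_{\alpha_1+\alpha_2}\to M_{\alpha_2+\alpha_3}$, although the roots are incomparable, and there is none in either direction between $M_{\alpha_2}$ and $M_{\alpha_1+\alpha_2+\alpha_3}$. Nevertheless, the antichains of $\Delta^+$ and the sets of pairwise Hom-orthogonal indecomposables are both counted by the Catalan number of the Weyl group [6, 12, 18]. Chapoton expects a derived equivalence behind this coincidence [7].

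We show that the two structures also have the same *chains*. Call a representation *linked* if its indecomposable summands, repeated according to multiplicity, can be listed as $M_1,\dots,M_m$ in such a way that some composite
$$M_1\longrightarrow M_2\longrightarrow\cdots\longrightarrow M_m\tag{1.1}$$
is nonzero. Our main result (Theorem 3.2) is a bijection between linked representations with $m$ summands and multichains $d_1\ge\dots\ge d_m$ of positive roots, under which the dimension vector is $d_1+\dots+d_m$. The roots $d_r$ are the dimension vectors of the layers $\ker\varphi^r/\ker\varphi^{r-1}$ of a general nilpotent endomorphism $\varphi$.

Section 2 contains the preliminaries and Section 3 the proof. In Section 4 we compute the bijection without linear algebra (Theorem 4.2). Section 5 is devoted to enumeration. We prove, for instance, that the Auslander–Reiten quiver has exactly
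$$\frac{(h-2)!}{\prod_{\beta\in\Delta^+,\ (\beta,\alpha_i)=-1}\operatorname{ht}\beta}\tag{1.2}$$
nonzero paths of length $h-2$ starting at the $i$th projective (Theorem 5.2). That $h-2$ is the largest length of such a path is known [5]. In Section 6 the bijection becomes a piecewise-linear homeomorphism for every ad-nilpotent ideal (Theorem 6.1).

The closest earlier work is by Garver, Patrias and Thomas [9]. They introduced the generic Jordan type of a representation, related reflection functors to toggles, and proved that the Jordan type determines a representation whose summands are all supported at one *minuscule* vertex. Such a vertex does not exist in type $E_8$, and their statement fails at the central vertex of $D_4$. Linked representations need no such hypothesis. The stratification by Jordan type used in Section 3 is the one behind Hua's formula [11]. In type $A$ our theorem belongs to the theory of crossings and nestings [8, 13] and can be read off from [9]. To our knowledge it is new in the generality stated here.

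We treat only simply laced types. We do not settle Chapoton's conjecture, and we give no bijection for antichains. Section 6 shows that such a bijection cannot preserve sums of roots for every orientation.

We identify the root lattice with $\mathbb Z^n$ and write $d(i)$ for the coefficient of $\alpha_i$ in $d$. Vectors are compared coordinatewise, $\operatorname{ht}d=\sum_i d(i)$, and roots satisfy $(\alpha,\alpha)=2$. The notation $i\sim j$ means that $i$ and $j$ are adjacent in the diagram. Representations are finite-dimensional over $\mathbb C$ and are counted up to isomorphism. We write $M(i)$ for the space at vertex $i$, $\mathbf{dim}\,M$ for the dimension vector, and $|M|$ for the number of indecomposable summands.

## §2 Algebraic preliminaries

The quadratic form
$$q(d)=\tfrac12(d,d)=\sum_i d(i)^2-\sum_{i\to j}d(i)d(j)$$
is integer-valued and positive definite. For $0\ne d\in\mathbb N^n$ we therefore have $q(d)\ge1$, and equality holds exactly when $d\in\Delta^+$.

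We use the following standard facts [3; 15, §4]. The indecomposables $M_\alpha$ satisfy $\mathbf{dim}\,M_\alpha=\alpha$ and $\operatorname{End}M_\alpha=\mathbb C$. Let $s$ be a sink of $Q$. Then $M_{\alpha_s}$ is projective, and $M$ has no summand $M_{\alpha_s}$ exactly when the map
$$f:\ U=\bigoplus_{t\sim s}M(t)\longrightarrow M(s)\tag{2.1}$$
is surjective. Replacing $M(s)$ by $\ker f$ defines the reflection functor $R_s$. It takes values in representations of the quiver $Q'$ obtained by reversing the arrows at $s$. On representations without a summand $M_{\alpha_s}$ it is fully faithful, and it acts on dimension vectors by the simple reflection $\sigma_s$.

Put $N=|\Delta^+|$. There is a reduced word $i_1,\dots,i_N$ for the longest element that is *adapted* to $Q$: each $i_j$ is a sink after the arrows have been reversed at $i_1,\dots,i_{j-1}$ in turn. The roots $\beta_j=\sigma_{i_1}\cdots\sigma_{i_{j-1}}\alpha_{i_j}$ enumerate $\Delta^+$, and
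$$\operatorname{Hom}(M_{\beta_l},M_{\beta_j})=0\qquad(l>j).\tag{2.2}$$

Let $\mathcal N(M)$ be the variety of nilpotent endomorphisms of $M$. When $m=1$, the composite (1.1) is understood to be the identity.

**Lemma 2.1.** *Let $|M|=m\ge1$.*

**(a)** *$\mathcal N(M)$ is irreducible, of dimension $\dim\operatorname{End}M-m$.*

**(b)** *Every $\varphi\in\mathcal N(M)$ satisfies $\varphi^m=0$. The dimension vectors of the images of the maps $\varphi^{m-1}$ are exactly those of the images of the composites (1.1). In particular, $M$ is linked if and only if $\varphi^{m-1}\neq0$ for some $\varphi\in\mathcal N(M)$.*

*Proof.* Write $M=\bigoplus_jM_{\beta_j}^{m_j}$. By (2.2), the algebra $\operatorname{End}M$ is block triangular, with diagonal blocks $\operatorname{Mat}_{m_j}(\mathbb C)$. An element is nilpotent exactly when its diagonal blocks are. The nilpotent $r\times r$ matrices form an irreducible variety of codimension $r$, which proves (a).

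List the summands as $M_1,\dots,M_m$ in the order of the $\beta_j$. After conjugating a nilpotent $\varphi$ by an element of $\prod_j GL_{m_j}$, we have $\varphi(M_r)\subseteq\bigoplus_{l>r}M_l$ for all $r$. Then $\varphi^m=0$, and the only possibly nonzero component of $\varphi^{m-1}$ is the composite of the components $M_r\to M_{r+1}$. Conversely, the maps in any sequence (1.1) add up to a nilpotent endomorphism whose $(m-1)$st power is their composite. ∎

The *type* of a nilpotent operator $\varphi=(\varphi_i)$ on a graded space $\bigoplus_iV_i$ is the sequence $\mathbf d=(d_1,d_2,\dots)$ of the nonzero vectors
$$d_r=\mathbf{dim}\ker\varphi^r-\mathbf{dim}\ker\varphi^{r-1}.$$
Thus $d_r(i)$ is the number of Jordan blocks of $\varphi_i$ of size at least $r$. The types are precisely the finite weakly decreasing sequences of nonzero vectors in $\mathbb N^n$, and they classify the operators up to conjugacy.

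Since $\mathcal N(M)$ is irreducible, the ranks of all the $\varphi_i^r$ are simultaneously maximal on a dense open subset. The type on this subset is denoted by $J(M)$. If $M$ is linked and $|M|=m$, then $J(M)$ has exactly $m$ terms by Lemma 2.1. Its last term, which we call $\delta(M)$, is the largest dimension vector of the image of a composite (1.1).

## §3 A bijection between multichains and linked representations

Fix $\mu\in\mathbb N^n$ and spaces $V_i$ of dimension $\mu(i)$, and let $G=\prod_iGL(V_i)$. Let $Z$ be the variety of pairs $(x,\varphi)$, where $x$ is a representation of $Q$ on the $V_i$ and $\varphi\in\mathcal N(x)$. We partition $Z$ in two ways:
$$Z_M=\{(x,\varphi):x\cong M\},\qquad Z^{\mathbf d}=\{(x,\varphi):\varphi\text{ has type }\mathbf d\}.$$
Here $\mathbf{dim}\,M=\mu=\sum_rd_r$. Each partition has finitely many parts, and the parts are locally closed and $G$-stable.

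**Lemma 3.1.** *The sets $Z_M$ and $Z^{\mathbf d}$ are irreducible, and*
$$\dim Z_M=\dim G-|M|,\qquad \dim Z^{\mathbf d}=\dim G-\sum_rq(d_r).\tag{3.1}$$

*Proof.* The set $Z_M$ is a homogeneous bundle over the orbit $G/\operatorname{Aut}M$, with fibre $\mathcal N(M)$. So its irreducibility and dimension follow from Lemma 2.1(a).

Fix $\varphi$ of type $\mathbf d$, and regard each $V_i$ as a $\mathbb C[z]$-module with $z$ acting by $\varphi_i$. Between Jordan blocks of sizes $a$ and $b$, the space of homomorphisms has dimension $\min(a,b)$. Hence
$$\dim\operatorname{Hom}_{\mathbb C[z]}(V_i,V_j)=\sum_rd_r(i)d_r(j).$$
The conjugacy class of $\varphi$ therefore has dimension $\dim G-\sum_{r,i}d_r(i)^2$. The set $Z^{\mathbf d}$ is a vector bundle over this class, with fibre
$$E_\varphi=\bigoplus_{i\to j}\operatorname{Hom}_{\mathbb C[z]}(V_i,V_j).$$
Adding the two dimensions gives (3.1). ∎

**Theorem 3.2.** *Let $Q$ be any orientation of a diagram of type $A$, $D$ or $E$, and let $m\ge1$.*

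**(a)** *The map $M\mapsto J(M)$ is a bijection from the linked representations with $m$ summands and dimension vector $\mu$ to the multichains $d_1\ge\dots\ge d_m$ of positive roots with sum $\mu$.*

**(b)** *If $M$ is linked and $\varphi$ has type $J(M)$, then the representations in a dense open subset of $E_\varphi$ are isomorphic to $M$.*

**(c)** *For each ad-nilpotent ideal $\mathfrak i$, the multichains in $\Phi_{\mathfrak i}$ correspond to the linked representations with $\delta(M)\in\Phi_{\mathfrak i}$.*

*Proof.* Let $Z^\circ\subseteq Z$ be the open subset where $\varphi^{m-1}\ne0$. We describe its irreducible components of dimension $e=\dim G-m$ twice.

If $Z_M$ meets $Z^\circ$, then $|M|\ge m$ by Lemma 2.1(b). So $Z_M\cap Z^\circ$ is irreducible of dimension at most $e$. It is nonempty of dimension $e$ exactly when $|M|=m$ and $M$ is linked. It follows that $\dim Z^\circ\le e$, and that the components of dimension $e$ are the closures of the sets $Z_M\cap Z^\circ$ for these $M$. Different $M$ give different components, because disjoint locally closed sets cannot be dense in the same irreducible variety.

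On the other hand, $Z^\circ$ is the union of the $Z^{\mathbf d}$ for which $\mathbf d$ has at least $m$ terms. Each term has $q(d_r)\ge1$. By (3.1), such a stratum has dimension $e$ exactly when $\mathbf d$ has $m$ terms and all of them are roots. So the same components are also indexed by the multichains in (a).

We obtain a bijection $M\leftrightarrow\mathbf d$, characterized by the property that $Z_M\cap Z^{\mathbf d}$ is open and dense in both strata. This intersection is $G$-stable. It therefore meets the fibre $\mathcal N(M)$ of $Z_M$ in a nonempty open set, whence $\mathbf d=J(M)$. It likewise meets the fibre $E_\varphi$ of $Z^{\mathbf d}$ in a nonempty open set, which is (b).

Finally, a multichain lies in the upper set $\Phi_{\mathfrak i}$ exactly when its last term does, and that term is $\delta(M)$. ∎

In particular, the image of a general composite (1.1), if nonzero, always has a root as its dimension vector.

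## §4 Calculating the bijection

Fix a vertex $s$ and a multichain $\mathbf d=(d_1\ge\dots\ge d_m)$ of positive roots that does not contain $\alpha_s$. Put
$$u_r=\sum_{t\sim s}d_r(t),\qquad v_r=d_r(s).$$
Both sequences are weakly decreasing. Since $2v_r-u_r=(d_r,\alpha_s)\in\{-1,0,1\}$, we have
$$v_r\in\{\lfloor u_r/2\rfloor,\ \lceil u_r/2\rceil\}.\tag{4.1}$$

A *run* is a maximal interval of indices on which $u_r$ is constant. On a run with $u_r$ odd, the larger value in (4.1) occurs some number $a$ of times, followed by the smaller value $b$ times. Change the $v_r$ so that the larger value occurs $b$ times, followed by the smaller value $a$ times. Do this on every odd run, and leave all other coordinates alone. We call the result $\tau_s\mathbf d$.

Each $d_r$ has been either kept or replaced by $\sigma_sd_r$. The new coefficients of $\alpha_s$ still decrease weakly, because $u>u'$ implies $\lfloor u/2\rfloor\ge\lceil u'/2\rceil$. Thus $\tau_s$ is an involution on the multichains that avoid $\alpha_s$.

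Equivalently, let $L_j=\#\{r:u_r\ge j\}$ and $\lambda_j=\#\{r:v_r\ge j\}$. Then $L_{2j}\le\lambda_j\le L_{2j-1}$, and $\tau_s$ is the toggle
$$\lambda_j\longmapsto L_{2j-1}+L_{2j}-\lambda_j.\tag{4.2}$$

We regard the zero representation as linked, corresponding to the empty multichain. A direct summand of a linked representation is linked, since one can compose or omit maps in (1.1).

**Proposition 4.1.** *Let $s$ be a sink of $Q$, and let $M$ be linked.*

**(a)** *Write $M=M'\oplus M_{\alpha_s}^{\,a}$, where $M'$ has no summand $M_{\alpha_s}$. Then $\alpha_s$ occurs exactly $a$ times in $J(M)$, and deleting these terms gives $J(M')$.*

**(b)** *If $a=0$, then $R_sM$ is linked and $J(R_sM)=\tau_sJ(M)$.*

*Proof.* (a) Since $\operatorname{Hom}(M',M_{\alpha_s})=0$, every endomorphism of $M$ preserves $M'$. Restriction maps $\mathcal N(M)$ onto $\mathcal N(M')$. We can therefore choose $\varphi$ of type $\mathbf d=J(M)$ whose restriction has type $\mathbf d'=J(M')$. These are multichains of roots with $m$ and $m-a$ terms respectively.

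The two representations agree away from $s$. Hence $d_r(i)=d'_r(i)$ for $i\ne s$ and $r\le m-a$, and $d_r=\alpha_s$ for $r>m-a$. As $M'(s)$ is a $\mathbb C[z]$-submodule of $M(s)$, we have $d'_r(s)\le d_r(s)$. Summed over $r\le m-a$, both sides give $\dim M(s)-a$. So $d'_r=d_r$ for $r\le m-a$.

Lastly, the map (2.1) is surjective for $M'$. Thus no Jordan block on $M'(s)$ is longer than the longest one on $U$, which excludes $d'_r=\alpha_s$.

(b) The functor $R_s$ gives an algebra isomorphism $\operatorname{End}M\cong\operatorname{End}R_sM$ and preserves the number of summands. So $R_sM$ is linked by Lemma 2.1.

Choose $\varphi$ of type $\mathbf d=J(M)$ that induces an endomorphism of type $\mathbf d^*=J(R_sM)$. The two multichains agree away from $s$. Hence $\mathbf d^*$ also avoids $\alpha_s$, and $v_r^*=d^*_r(s)$ satisfies (4.1). Let $\tilde v_r$ be the coefficients of $\alpha_s$ in $\tau_s\mathbf d$. It suffices to prove that
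$$v_1^*+\dots+v_p^*=\tilde v_1+\dots+\tilde v_p\tag{4.3}$$
whenever $p$ is the last index of a run. Indeed, on one run, a weakly decreasing sequence satisfying (4.1) is determined by its sum.

The left side of (4.3) is $\dim(\ker f\cap\ker\varphi^p)$, computed in $U$. The map $f$ sends $\ker\varphi^p|_U$ into $\ker\varphi^p|_{M(s)}$. So the left side is at least $\sum_{r\le p}(u_r-v_r)$. By the definition of $\tau_s$, this sum is the right side of (4.3).

For the opposite inequality, put $B_k=\mathbb C[z]/(z^k)$. As $\mathbb C[z]$-modules,
$$U\cong\bigoplus_j\bigl(B_{L_{2j-1}}\oplus B_{L_{2j}}\bigr),\qquad M(s)\cong\bigoplus_jB_{\lambda_j}.$$
For $k\ge c\ge l$, the map $B_k\oplus B_l\to B_c$ given by $(y,y')\mapsto y+z^{c-l}y'$ is surjective. Its kernel is generated by $(z^{c-l},-1)$ and is isomorphic to $B_{k+l-c}$. Taking the direct sum of these maps and using (4.2), we obtain $f_0:U\to M(s)$ such that
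$$\dim(\ker f_0\cap\ker\varphi^p)=\tilde v_1+\dots+\tilde v_p.$$

The map $f_0$ occurs as the map (2.1) of a point of $E_\varphi$. By semicontinuity and Theorem 3.2(b), there is a point $x\in E_\varphi$ with $x\cong M$ for which the corresponding dimension is at most $\tilde v_1+\dots+\tilde v_p$. The left side of (4.3) is the minimum of this dimension over all nilpotent endomorphisms of $M$. This proves (4.3). ∎

**Theorem 4.2.** *Let $i_1,\dots,i_N$ be adapted to $Q$, and let $\mathbf d$ be a multichain of positive roots. For $j=1,\dots,N$ in turn, delete all copies of $\alpha_{i_j}$, record their number $a_j$, and apply $\tau_{i_j}$. The process ends with the empty multichain, and*
$$J^{-1}(\mathbf d)=\bigoplus_{j=1}^NM_{\beta_j}^{\,a_j}.$$

*Proof.* Let $M=J^{-1}(\mathbf d)$. By Proposition 4.1, step $j$ removes the simple projective summands at $i_j$ and then applies $R_{i_j}$. At the start of that step, the surviving summands come from the $M_{\beta_l}$ with $l\ge j$, and they have dimension vectors $\sigma_{i_{j-1}}\cdots\sigma_{i_1}\beta_l$. Such a vector equals $\alpha_{i_j}$ exactly when $l=j$. So $a_j$ is the multiplicity of $M_{\beta_j}$ in $M$, and nothing survives step $N$. ∎

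**Example.** Let $Q=(1\leftarrow2\leftarrow3)$, and abbreviate $\alpha_1+\alpha_2$ to $12$, and so on. The word $1,2,3,1,2,1$ is adapted, and $(\beta_j)=(1,12,123,2,23,3)$. Starting from $123\ge2$, the first five steps are
$$(123,2)\to(123,2)\to(123)\to(12)\to(2)\to\emptyset.$$
Deletions occur in steps 2 and 5. So the comparable pair of the introduction is matched with $M_{12}\oplus M_{23}$.

## §5 Enumeration

Whether $M$ is linked, and the value of $\delta(M)$, depend only on the set of distinct summands of $M$. Indeed, by (2.2), equal summands are consecutive in a nonzero composite, and the maps between them are scalars. Moreover, omitting summands can only increase $\delta$.

Hence, for a nonzero ad-nilpotent ideal $\mathfrak i$, we obtain a simplicial complex $\Sigma(Q,\mathfrak i)$. Its nonempty faces are the sets $F\subseteq\Delta^+$ for which $M_F=\bigoplus_{\alpha\in F}M_\alpha$ is linked and $\delta(M_F)\in\Phi_{\mathfrak i}$.

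**Theorem 5.1.** *For every orientation $Q$ and every nonzero ad-nilpotent ideal $\mathfrak i$,*
$$\sum_{F\in\Sigma(Q,\mathfrak i)}\ \prod_{\alpha\in F}\frac{te^\alpha}{1-te^\alpha}
=\sum_{C\text{ a chain in }\Phi_{\mathfrak i}}\ \prod_{\alpha\in C}\frac{te^\alpha}{1-te^\alpha}.\tag{5.1}$$
*In particular, for each $k$, the complex $\Sigma(Q,\mathfrak i)$ has as many $k$-element faces as $\Phi_{\mathfrak i}$ has $k$-element chains.*

*Proof.* The coefficients of $t^me^\mu$ on the two sides count the two sets in Theorem 3.2(c). For the last assertion, set every $e^\alpha$ equal to $1$ and compare powers of $t/(1-t)$. ∎

A path in the Auslander–Reiten quiver is called *nonzero* if irreducible maps can be chosen along its arrows with nonzero composite. Let $P_i$ be the indecomposable projective at vertex $i$.

**Theorem 5.2.** *The number $p_i$ of nonzero paths of length $h-2$ starting at $P_i$ equals the number of maximal chains of $\Delta^+$ starting at $\alpha_i$. It is given by (1.2).*

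*Proof.* Let $\mathfrak i_i$ be the ideal with roots $\{\alpha:\alpha\ge\alpha_i\}$. A set belongs to $\Sigma(Q,\mathfrak i_i)$ exactly when some composite (1.1) of its members is nonzero at vertex $i$. The poset $\Delta^+$ is graded by height, with heights $1,\dots,h-1$. By Theorem 5.1, no face of $\Sigma(Q,\mathfrak n)$ has more than $h-1$ elements, and the $(h-1)$-element faces of $\Sigma(Q,\mathfrak i_i)$ are as numerous as the chains in the statement.

Take such a face, with a composite $g:M_1\to\dots\to M_{h-1}$ that is nonzero at $i$. Then some map $P_i\to M_1$ has nonzero composite with $g$. If $M_1\not\cong P_i$, then (2.2) shows that adjoining $P_i$ gives a face with $h$ elements, which is impossible.

Suppose that one of the maps $M_r\to M_{r+1}$ is not irreducible. It is then a sum of composites $M_r\to X\to M_{r+1}$ of non-isomorphisms, with $X$ indecomposable. Replacing it by one of these terms keeps the total composite nonzero. By (2.2), this again gives a face with $h$ elements.

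So the face is the vertex set of a nonzero path starting at $P_i$, and (2.2) determines the order of its vertices. Conversely, a nonzero map out of $P_i$ is nonzero at vertex $i$, so each such path gives a face. This proves the first assertion.

For the second, we use Peterson's hook formula, in the form proved by Nakada [17]. Suppose that a weight $\nu$ satisfies $(\nu,\beta)\ge-1$ for all $\beta\in\Delta^+$, and let $D=\{\beta\in\Delta^+:(\nu,\beta)=-1\}$. Consider the sequences that lead from $\nu$ to a dominant weight, each step adding a simple root whose inner product with the current weight is $-1$. They all have $|D|$ steps, and their number is $|D|!/\prod_{\beta\in D}\operatorname{ht}\beta$.

For $\nu=\alpha_i$, these sequences are the maximal chains from $\alpha_i$ to the highest root. Hence $|D|=h-2$, and (1.2) follows. ∎

By Happel's description of the derived category as a mesh category [10], $p_i$ also counts the paths of length $h-2$ from vertex $i$ that do not vanish in the preprojective algebra.

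We list some values, with Bourbaki's numbering.

- In type $A_n$ we have $p_i=\binom{n-1}{i-1}$.
- In type $D_n$, the numbers $p_{n-1}=p_n$ equal the Catalan number $C_{n-2}$, and
$$p_i=\frac{2(2n-2i-1)\,(2n-4)!}{(i-1)!\,(2n-i-2)!}\qquad(1\le i\le n-2).$$
- In type $E_6$ we have $(p_1,\dots,p_6)=(12,42,75,168,75,12)$.
- In type $E_8$ we have $p_8=13110$ and $p_4=4601610$.

The dimensions of the representations along a path depend on the orientation. The following average does not.

**Corollary 5.3.** *Summing over the paths $P_i=M_1\to\dots\to M_{h-1}$ of Theorem 5.2, we have*
$$\sum\ \prod_{r=1}^{h-1}\frac1{\dim M_r}=\frac{p_i}{(h-1)!}.$$

*Proof.* In (5.1), take $\mathfrak i=\mathfrak i_i$, $t=1$ and $e^\alpha=y^{\operatorname{ht}\alpha}$. Multiply by $(1-y)^{h-1}$ and let $y\to1$. Only the faces and chains with $h-1$ elements contribute, and each such chain has heights $1,2,\dots,h-1$. ∎

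We note two further consequences. First, let $\beta\in\Delta^+$ have root vector $e_\beta$. The multichains of length $m$ above $\beta$ are the Lakshmibai–Seshadri paths that give the character of the Demazure module $U(\mathfrak b)e_\beta^m\subseteq S^m\mathfrak g$ [14]. Its weight multiplicities therefore count the linked representations with $m$ summands and $\delta(M)\ge\beta$.

Second, by Theorem 3.2(b), the representations along any nonzero path generate an additive subcategory that is canonically Jordan recoverable in the sense of [9]. In type $E_8$ this produces such subcategories with $29$ indecomposables.

## §6 A piecewise-linear version of the bijection

**Theorem 6.1.** *For every nonzero ad-nilpotent ideal $\mathfrak i$, the algorithm of Theorem 4.2 extends to a piecewise-linear homeomorphism from the order complex of $\Phi_{\mathfrak i}$ onto $\Sigma(Q,\mathfrak i)$.*

*Proof.* Let $\Gamma\subseteq\mathbb R_{\ge0}^{\Delta^+}$ be the set of vectors whose support is a chain. Its integer points are the multiplicity vectors of multichains. For $j\ge1$, put
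$$\lambda^i_j(x)=\sum_{\alpha(i)\ge j}x_\alpha.$$
In a multichain we have $d_r(i)\ge j$ exactly when $r\le\lambda_j^i$. Therefore
$$x_\alpha=\max\Bigl(0,\ \min_{i:\,\alpha(i)>0}\lambda^i_{\alpha(i)}-\max_i\lambda^i_{\alpha(i)+1}\Bigr).\tag{6.1}$$
The number $L_j$ in (4.2) is the $j$th largest of the $\lambda^t_k$ with $t\sim s$ and $k\geq 1$.

By (4.2) and (6.1), deleting $\alpha_s$ and then applying $\tau_s$ is given by a formula $T_s$ built from linear maps, maxima and minima. So $T_s$ is continuous, piecewise linear and positively homogeneous.

Rational points are dense in $\Gamma$. Three facts that hold at integer points therefore hold on all of $\Gamma$:

- $T_s$ maps $\Gamma$ into itself;
- $T_s^2x$ is $x$ with its $\alpha_s$-coordinate set to zero;
- $T_{i_N}\cdots T_{i_1}=0$.

By the second fact, $x$ is determined by $x_{\alpha_s}$ and $T_sx$. Together with the third, this shows that the map $\Psi(x)=(a_1,\dots,a_N)$, which records the successive deletions, is injective on $\Gamma$. It is also continuous, piecewise linear and homogeneous, and it preserves the sum of the coordinates.

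The order complex of $\Phi_{\mathfrak i}$ is the compact set of points of $\Gamma$ that are supported in $\Phi_{\mathfrak i}$ and have coordinate sum $1$. By Theorems 3.2(c) and 4.2, $\Psi$ maps its rational points onto the rational points of $\Sigma(Q,\mathfrak i)$. By density and compactness, the image is all of $\Sigma(Q,\mathfrak i)$. A continuous injection on a compact set is a homeomorphism onto its image. ∎

**Corollary 6.2.** *The complex $\Sigma(Q,\mathfrak n)$ of nonzero chains of indecomposable representations is Cohen–Macaulay, of dimension $h-2$.*

*Proof.* The poset $\Delta^+\cup\{0\}$ is a lower semimodular lattice. This follows from results of Panyushev; see [20, §4]. Its order complex is therefore shellable [4]. The order complex of $\Delta^+$ is the link of the vertex $0$, so it is Cohen–Macaulay. This property is invariant under homeomorphism [16]. ∎

We end by returning to antichains. Taking complements in the case $m=2$ of Theorem 3.2 shows that incomparable pairs of roots and Hom-orthogonal pairs of indecomposables have the same multiset of sums.

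This can fail for triples. Orient $D_4$ by $3\to2$, $4\to2$ and $2\to1$. The representations with dimension vectors $\alpha_2$, $\alpha_1+\alpha_2+\alpha_3$ and $\alpha_1+\alpha_2+\alpha_4$ are pairwise Hom-orthogonal. The only three-element antichains whose sum has $\alpha_2$-coefficient $3$ have sums
$$3\alpha_2+(\alpha_1+\alpha_3+\alpha_4)\qquad\text{and}\qquad3\alpha_2+2(\alpha_1+\alpha_3+\alpha_4),$$
and neither is the sum of our triple.

It is still possible that everything agrees once the sums are forgotten. By Stanley's transfer map [19], the chains $\mathfrak i_1\subseteq\dots\subseteq\mathfrak i_k$ of ad-nilpotent ideals correspond to the multisets of positive roots that contain no multichain of length $k+1$.

**Problem.** *Is the number of such multisets with $m$ elements always equal to the number of representations $M$ with $|M|=m$ such that $\varphi^k=0$ for all $\varphi\in\mathcal N(M)$?*

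Theorem 3.2 gives a positive answer for $m\le k+1$. For $k=1$, the question is the known equality between the Narayana numbers of ad-nilpotent ideals and those of noncrossing partitions [2, 12].

## References

1. G. E. Andrews, C. Krattenthaler, L. Orsina and P. Papi, *ad-nilpotent $\mathfrak b$-ideals in $sl(n)$ having a fixed class of nilpotence: combinatorics and enumeration*, Trans. Amer. Math. Soc. 354 (2002).
2. C. A. Athanasiadis, *On a refinement of the generalized Catalan numbers for Weyl groups*, Trans. Amer. Math. Soc. 357 (2005).
3. I. N. Bernstein, I. M. Gelfand and V. A. Ponomarev, *Coxeter functors and Gabriel's theorem*, Russian Math. Surveys 28 (1973).
4. A. Björner, *Shellable and Cohen–Macaulay partially ordered sets*, Trans. Amer. Math. Soc. 260 (1980).
5. S. Brenner, M. C. R. Butler and A. D. King, *Periodic algebras which are almost Koszul*, Algebr. Represent. Theory 5 (2002).
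6. P. Cellini and P. Papi, *ad-nilpotent ideals of a Borel subalgebra II*, J. Algebra 258 (2002).
7. F. Chapoton, *Posets and fractional Calabi–Yau categories*, arXiv:2303.11656.
8. W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley and C. H. Yan, *Crossings and nestings of matchings and partitions*, Trans. Amer. Math. Soc. 359 (2007).
9. A. Garver, R. Patrias and H. Thomas, *Minuscule reverse plane partitions via quiver representations*, arXiv:1812.08345.
10. D. Happel, *On the derived category of a finite-dimensional algebra*, Comment. Math. Helv. 62 (1987).
11. J. Hua, *Counting representations of quivers over finite fields*, J. Algebra 226 (2000).
12. C. Ingalls and H. Thomas, *Noncrossing partitions and representations of quivers*, Compos. Math. 145 (2009).
13. C. Krattenthaler, *Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes*, Adv. in Appl. Math. 37 (2006).
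14. P. Littelmann, *A Littlewood–Richardson rule for symmetrizable Kac–Moody algebras*, Invent. Math. 116 (1994).
15. G. Lusztig, *Canonical bases arising from quantized enveloping algebras*, J. Amer. Math. Soc. 3 (1990).
16. J. R. Munkres, *Topological results in combinatorics*, Michigan Math. J. 31 (1984).
17. K. Nakada, *Colored hook formula for a generalized Young diagram*, Osaka J. Math. 45 (2008).
18. C. M. Ringel, *The Catalan combinatorics of the hereditary artin algebras*, arXiv:1502.06553.
19. R. P. Stanley, *Two poset polytopes*, Discrete Comput. Geom. 1 (1986).
20. Q. Wang and W. Li, *$q$-Zeta positivity for root and Ferrers-cell posets*, arXiv:2609.24541.
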